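\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\title{Presentations of Topological Full Groups:\\ a Short Proof and a Missing Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grigorchuk and Medynets stated that five families of relations present the commutator subgroup of the topological full group of a minimal subshift. We show that these relations define a central extension of that group by $\Z/2\Z$, and that one explicit extra relation gives a presentation. The proof is short and self-contained. It also yields all the other assertions of their theorem, including the criterion for decidability of the word problem.
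\end{abstract}

\section{Introduction}

The topological full group $G_T$ of a Cantor minimal system $(\Omega,T)$ consists of the homeomorphisms that locally coincide with powers of $T$. It determines the system up to flip conjugacy \cite{GPS}. Matui \cite{Matui} proved that the commutator subgroup $G_T'$ is simple, and that for a subshift it is finitely generated but not finitely presented. Juschenko and Monod \cite{JM} proved that it is amenable. In \cite[Theorem 1.1]{GM}, Grigorchuk and Medynets proposed an infinite presentation of $G_T'$ and characterized the subshifts for which its word problem is decidable.

The aim of this paper is a simpler proof of their theorem. One of its assertions cannot be proved, because it is false: \emph{the proposed list of relations is incomplete}. We determine the group that the list defines, supply the missing relation, and prove the remaining assertions as stated.

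Let $(\Omega,T)$ be an infinite minimal subshift over a finite alphabet $A$. Write $L(\Omega)$ for its language and $L_m(\Omega)$ for the words of length $m$ in it. The \emph{cylinder} $(w,i)$ is the set of sequences in $\Omega$ in which $w$ occurs starting at position $-i$, so $T(w,i)=(w,i+1)$. We call a clopen set $U$ \emph{sparse} if $U,TU,\dots,T^4U$ are pairwise disjoint. For such a set, $\sigma_U\in G_T$ acts as $T$ on $U\cup TU$, as $T^{-2}$ on $T^2U$, and trivially elsewhere. Two sets $U,V$ are \emph{$3$-disjoint} if $U\cap T^jV=\emptyset$ for $|j|\le 2$.

An integer $n\geq 3$ is \emph{admissible} if $(w,0)$ is sparse for all $w\in L_{n-2}(\Omega)$. The number $n$ chosen in \cite{GM} is the least admissible one. Given an admissible $n$, let $\Gamma_\Omega$ be the group with generators $x_{(w,i)}$, where $w\in L(\Omega)$, $|w|\geq n$, $i\in\Z$, and relations
\begin{align}
& x_{(w,i)}^3=1, \label{R1}\\
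& (x_{(w,i)}\,x_{(w,i+1)})^2=1, \label{R2}\\
& x_{(w,i+1)}=x_{(w,i)}\ast x_{(w,i+2)}, \label{R3}\\
& x_{(w,i)}=\textstyle\prod_{(s,k)\in C}x_{(s,k)}\quad\text{for each cylinder partition $C$ of $(w,i)$}, \label{R4}\\
& [x_{(w,i)},x_{(v,j)}]=1\quad\text{if $(w,i)$ and $(v,j)$ are $3$-disjoint}. \label{R5}
\end{align}
Here $a\ast b=ba^{-1}b^{-1}a$, and a \emph{cylinder partition} is a partition into cylinders $(s,k)$ with $s\in L(\Omega)$, $|s|\geq n$. The factors in (\ref{R4}) may be taken in any order, since they commute by (\ref{R5}). This is the group defined in \cite{GM}.

For a sparse set $U$, let $x_U$ be the product of the generators over a cylinder partition of $U$. Choose a non-empty sparse set $B$, for instance a cylinder $(u,0)$ with $u\in L_n(\Omega)$. Let $h$ be the least integer with $\Omega=B\cup TB\cup\dots\cup T^{h-1}B$, and put
\begin{equation}\label{EqZ}
z=x_{F_0}x_{F_1}\cdots x_{F_{h-1}},\qquad\text{where } F_j=T^jB\setminus\bigcup_{0\le i<j}T^iB.
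\end{equation}

\begin{theorem}\label{Main}
Let $(\Omega,T)$ be an infinite minimal subshift over a finite alphabet. Admissible integers exist, and the following holds for each admissible $n$.

(1) The rule $x_{(w,i)}\mapsto\sigma_{(w,i)}$ defines an epimorphism $\psi:\Gamma_\Omega\to G_T'$. Its kernel is central, has order two, and is generated by $z$. Hence $G_T'$ is presented by the relations (\ref{R1})--(\ref{R5}) together with $z=1$. The groups $\Gamma_\Omega$ and $G_T'$ are not isomorphic. Both are generated by (the images of) the elements $x_{(w,1)}$, $w\in L_n(\Omega)$.

(2) The set of relations (\ref{R1})--(\ref{R5}), with or without $z=1$, is recursive if and only if $L(\Omega)$ is recursive. In that case an admissible $n$ and a word for $z$ can be computed.

(3) The word problem in $G_T'$ is decidable if and only if $L(\Omega)$ is recursive.
\end{theorem}

The assertion of \cite{GM} that fails is $\Gamma_\Omega\cong G_T'$. No other choice of $n$ saves it: under the standing assumption of that paper, that no word of $L_5(\Omega)$ repeats a letter, every $n\geq3$ is admissible. Remark \ref{RemarkGap} locates the gap. The presentation is still in use \cite{BO}, and we know of no earlier correction. Statement numbers in \cite{GM} refer to the arXiv version.

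The proof in \cite{GM} uses nested partitions built from return words, inductive limits of alternating groups, two simplicity theorems, a factorization of $G_T'$ into two locally finite subgroups, and Kuznetsov's theorem. We need none of these. We cut a word along a single tower, and find that an element of $\ker\psi$ is determined by one sign. Apart from elementary group theory, the only outside input is the Coxeter presentation of the symmetric group.

Several ideas are borrowed. Splitting an element into a part near the base of a Kakutani--Rokhlin partition and a part inside its towers goes back to \cite{GPS,Matui,GM14}; it is applied to words in \cite[Lemma 4.5]{GM}. Proposition \ref{PropOnto} and identity (\ref{EqMatui}) for the elements $\sigma_U$ are due to Matui \cite[Section 5]{Matui}, and Lemma \ref{LemAlt} is due to Vershik and Vsemirnov \cite{VV}. We include short proofs of all three. That a recursive language gives a decidable word problem was first shown in \cite{GM14}, and the converse by iterated commutators in \cite{GM}. We detect $z$ in the quotient of an infinite symmetric group by its finitary alternating subgroup. This is the device behind the Kapoudjian class \cite[\S 8.C]{Cornulier}. Finally, $z=1$ is an analogue of the relation that Ogievetsky and Poulain d'Andecy \cite{OP} attach to a cycle in a Coxeter graph.

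Section \ref{SecPrelim} collects the facts we need about towers and permutations. Section \ref{SecGen} treats generators. In Section \ref{SecRel} we compute $\ker\psi$ and complete the proof of Theorem \ref{Main}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Subshifts}

The shift is given by $(T\omega)_i=\omega_{i+1}$. Groups act on the left, and $[a,b]=aba^{-1}b^{-1}$. Intervals consist of integers. Since $\Omega$ is infinite and minimal, it has no periodic points. Thus each $g\in G_T$ has a unique locally constant \emph{cocycle} $f_g:\Omega\to\Z$ with $g\omega=T^{f_g(\omega)}\omega$.

A \emph{tower} is a family of pairwise disjoint \emph{levels} $T^iB$, $i\in I$, where $B$ is a non-empty sparse set and $I$ is a finite interval. Suppose we are given $I$ and finitely many locally constant functions on $\Omega$. As there are no periodic points, any sufficiently small clopen neighbourhood $B$ of a point gives a tower $(T^iB)_{i\in I}$ on each level of which these functions are constant. We say that such a tower is \emph{adapted} to the functions. A clopen set is treated as its indicator function.

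In particular, finitely many sparse sets cover $\Omega$. For large $M$, each cylinder $(w,M)$ with $|w|=2M+1$ lies in one of them. Translates and clopen subsets of sparse sets are sparse, so $n=2M+3$ is admissible. From now on we fix an admissible $n$. All cylinders $(w,i)$ with $|w|\geq n-2$ are then sparse. We will often use the following observation:
\begin{equation}\label{EqDisjoint}
\begin{gathered}
\text{if $V,V'$ are disjoint subsets of a sparse set,}\\
\text{then $T^iV\cap T^jV'=\emptyset$ for all $0\le i,j\le4$.}
\end{gathered}
\end{equation}

\subsection{Kakutani--Rokhlin partitions}

Let $B$ be a non-empty sparse set. By minimality and compactness, finitely many translates of $B$ cover $\Omega$. Hence every orbit visits $B$ with bounded gaps, and the first return time $r$ is a locally constant function on $B$. The visits cut the orbits into \emph{$B$-columns}
$$\{\omega,T\omega,\dots,T^{r(\omega)-1}\omega\},\qquad\omega\in B.$$
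Given finitely many locally constant functions, we can split $B$ into clopen sets $B_1,\dots,B_q$ so that $r$ has a constant value $h_l$ on $B_l$ and each tower $(T^iB_l)_{0\le i<h_l}$ is adapted to the functions. The levels of these towers form a partition of $\Omega$, called an adapted \emph{Kakutani--Rokhlin partition over $B$}.

\subsection{Permutations}

Let $s_i=(i,i+1)$ and $c_i=s_is_{i+1}=(i,i+1,i+2)$. For a finite interval $I$, the group $\Alt(I)$ is generated by the cycles $c_i$ that it contains. These cycles satisfy
\begin{equation}\label{EqAlt}
\begin{gathered}
y_i^3=1,\qquad (y_iy_{i+1})^2=1,\qquad y_{i+1}=y_i\ast y_{i+2},\\
[y_i,y_j]=1\quad\text{for }|i-j|\geq3.
\end{gathered}
\end{equation}
The Coxeter presentation \cite{CM} says that $\Sym(I)$ is generated by the $s_i$ it contains, with defining relations $s_i^2=(s_is_{i+1})^3=1$ and $(s_is_j)^2=1$ for $|i-j|\geq2$.

\begin{lemma}[\cite{VV}]\label{LemAlt}
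Let $I=[0,m-1]$. If elements $y_0,\dots,y_{m-3}$ of a group $K$ satisfy (\ref{EqAlt}), then $c_i\mapsto y_i$ extends to a homomorphism $\Alt(I)\to K$.
\end{lemma}

\begin{proof}
We first show that $(y_i\cdots y_j)^2=1$ for $i<j$, by induction on $j-i$. The case $j-i=1$ is given. Otherwise write the product as $avd$ with $a=y_i$ and $d=y_j$. By induction, $ava=dvd=v^{-1}$. If $j-i=2$, the third relation reads $da=av^{-1}d$, so $(avd)^2=ava\cdot v^{-1}\cdot dvd=v^{-3}=1$. If $j-i\geq3$, then $da=ad$, so $(avd)^2=ava\cdot dvd=v^{-2}$, which is trivial by induction.

The rest is the argument behind Bourbaki's presentation of alternating subgroups, cf.\ \cite{BRR}. Put $p_0=1$ and $p_i=y_0\cdots y_{i-1}$ for $1\le i\le m-2$. Let $e$ be the involution exchanging the factors in $(K\times K)\rtimes\Z/2\Z$, and set $t_i=(p_i^{-1},p_i)e$. Then $t_it_j=(p_i^{-1}p_j,\,p_ip_j^{-1})$. For $i<j$ the first coordinate is $y_i\cdots y_{j-1}$, and the second is conjugate to its inverse. So the $t_i$ satisfy the Coxeter relations. Restrict the homomorphism $s_i\mapsto t_i$ to $\Alt(I)$ and take the first coordinate.
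\end{proof}

A tower $(T^iB)_{i\in I}$ gives an embedding $\pi\mapsto\pi_B$ of $\Sym(I)$ into $G_T$. The element $\pi_B$ sends $T^i\omega$ to $T^{\pi(i)}\omega$ for $\omega\in B$, $i\in I$, and fixes all other points. Thus $(c_i)_B=\sigma_{T^iB}$. For a sparse set $U$, let $\tau_U$ be the involution that exchanges $\omega$ and $T\omega$ for each $\omega\in U$ and fixes all other points. Then $(s_i)_B=\tau_{T^iB}$ and $\sigma_U=\tau_U\tau_{TU}=[\tau_U,T]$.

\section{Generators}\label{SecGen}

\begin{proposition}\label{PropOnto}
The group $G_T'$ is generated by the elements $\sigma_U$ with $U$ sparse.
\end{proposition}

\begin{proof}
We first show that $T$ and the $\tau_U$ generate $G_T$. Take $g\in G_T$, let $f$ be the cocycle of $g^{-1}$, and choose $R>\max|f|$. Let $(T^iB)_{i\in I}$, $I=[-R,R-1]$, be a tower adapted to $f$. For $\omega\in B$ put $O(\omega)=\{T^i\omega:i\geq0\}$. The point $T^i\omega$ lies in $gO(\omega)$ exactly when $i+f(T^i\omega)\geq0$. Hence
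$$gO(\omega)=\{T^i\omega: i\in S\text{ or }i\geq R\}$$
for a set $S\subset I$ that does not depend on $\omega\in B$. Choose $\pi\in\Sym(I)$ mapping $S$ onto $[j,R-1]$, where $j=R-|S|$. For any other $\omega'\in B$, the segment $\{T^i\omega':i\in I\}$ is either contained in $gO(\omega)$ or disjoint from it. Therefore $\pi_BgO(\omega)=T^jO(\omega)$.

So $g'=T^{-j}\pi_Bg$ preserves $O(\omega)$ for every $\omega\in B$, and hence preserves every $B$-column. In a Kakutani--Rokhlin partition over $B$ adapted to $f_{g'}$, the element $g'$ permutes the levels of each tower. Thus $g'$, like $\pi_B$, is a product of elements $\tau_U$.

Now fix a non-empty sparse set $D$. Every sparse set is a finite disjoint union of translates of clopen subsets of $D$, and $\tau_{T^jV}=T^j\tau_VT^{-j}$. So $G_T$ is generated by two abelian subgroups, $\Lambda=\{\tau_V:V\subset D\text{ clopen}\}$ and $\langle T\rangle$. The mutual commutator of two subgroups is normal in the group they generate. Here the quotient is abelian, so $G_T'=[\Lambda,\langle T\rangle]$. This group is generated by the elements $[\tau_V,T^j]=\tau_V\tau_{T^jV}$. For any sparse $U$ and $j>0$ we have
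$$\tau_U\tau_{T^jU}=\sigma_U\sigma_{TU}\cdots\sigma_{T^{j-1}U},$$
and the case $j<0$ follows by taking inverses. Conversely, $\sigma_U=[\tau_U,T]\in G_T'$.
\end{proof}

The elements $\sigma_{(w,i)}$ satisfy (\ref{R1})--(\ref{R3}), because $c_0,c_1,c_2$ do and $(w,i)$ is the base of a tower with five levels. They satisfy (\ref{R4}) and (\ref{R5}) because the supports involved are disjoint. So $\psi$ is well defined. It sends $x_U$ to $\sigma_U$, and it is onto by Proposition \ref{PropOnto}.

\begin{lemma}\label{LemClopen}
For sparse $U$, the element $x_U\in\Gamma_\Omega$ does not depend on the cylinder partition; here $x_\emptyset=1$. Moreover, for sparse $U$ and $V$:

(a) if $U$ and $V$ are $3$-disjoint, then $x_U$ and $x_V$ commute;

(b) if $U$ and $V$ are disjoint and $U\cup V$ is sparse, then $x_{U\cup V}=x_Ux_V$;

(c) $x_U^3=(x_Ux_{TU})^2=1$ and $x_{TU}=x_U\ast x_{T^2U}$.
\end{lemma}

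\begin{proof}
The factors of $x_U$ commute by (\ref{EqDisjoint}) and (\ref{R5}). Any two cylinder partitions have a common refinement, so (\ref{R4}) gives independence. Statement (b) follows, and (a) follows from (\ref{R5}). As $D$ runs over a cylinder partition of $U$, the subgroups $\langle x_D,x_{TD},x_{T^2D}\rangle$ commute with one another by (\ref{EqDisjoint}) and (a). So (c) follows from (\ref{R1})--(\ref{R3}).
\end{proof}

By Lemmas \ref{LemAlt} and \ref{LemClopen}, each tower $(T^iB)_{i\in I}$ gives a homomorphism
$$\Alt(I)\to\Gamma_\Omega,\qquad \pi\mapsto\widehat\pi_B,\qquad c_i\mapsto x_{T^iB},$$
and $\psi(\widehat\pi_B)=\pi_B$. The images of these homomorphisms for disjoint towers commute.

If $u\notin L(\Omega)$, then $(u,k)$ is empty, and we read $x_{(u,k)}$ as $1$.

\begin{proposition}\label{PropFG}
From $m\geq0$ and $u\in A^{n+2m}$ one can compute a word $X_u$ in the elements $x_{(w,1)}$, $w\in L_n(\Omega)$, that represents $x_{(u,m+1)}$. These elements generate $\Gamma_\Omega$.
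\end{proposition}

\begin{proof}
If $U$ and $V$ are clopen subsets of one sparse set, then
\begin{equation}\label{EqMatui}
x_U\ast x_{T^2V}=x_{T(U\cap V)}.
\end{equation}
Indeed, put $W=U\cap V$ and write $x_U=x_Wx_{U\setminus V}$ and $x_{T^2V}=x_{T^2W}x_{T^2(V\setminus U)}$. By (\ref{EqDisjoint}), each of $x_{U\setminus V}$ and $x_{T^2(V\setminus U)}$ commutes with the other three factors, so both cancel. What remains is $x_W\ast x_{T^2W}=x_{TW}$.

Let $p,q\in A^2$ and $|w|\geq n-2$. The sets $U=(pw,k)$ and $V=(wq,k-2)$ lie in the sparse set $(w,k-2)$, and $U\cap V=(pwq,k)$. Hence
$$x_{(pwq,k+1)}=x_{(pw,k)}\ast x_{(wq,k)}.$$
So we take $X_u=x_{(u,1)}$ for $|u|=n$, and recursively $X_{pwq}=X_{pw}\ast X_{wq}$. The cylinders $(u,m+1)$ with $|u|=n+2m$ prescribe the coordinates in $[-m-1,n+m-2]$. For large $m$, any given cylinder is a disjoint union of them, and (\ref{R4}) finishes the proof.
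\end{proof}

\section{Defining Relations}\label{SecRel}

For a non-empty sparse set $B$, let $H_B\le\Gamma_\Omega$ be generated by the elements $x_U$ with $U$ sparse and disjoint from $T^{-1}B\cup T^{-2}B$. This condition says that each $3$-cycle of $\sigma_U$ stays inside a $B$-column. So $\psi(H_B)$ preserves every $B$-column.

\begin{lemma}\label{LemInj}
The homomorphism $\psi$ is injective on $H_B$.
\end{lemma}

\begin{proof}
Write $g\in H_B$ as a word in generators $x_U$ of $H_B$, and take a Kakutani--Rokhlin partition over $B$ adapted to the sets $U$ that occur. Each of these sets is a union of levels $T^iB_l$ with $0\le i\le h_l-3$. By Lemma \ref{LemClopen}, $g=\prod_l\widehat{(\pi_l)}_{B_l}$ for some $\pi_l\in\Alt([0,h_l-1])$. Then $\psi(g)$ permutes the levels of the $l$-th tower by $\pi_l$. If $\psi(g)=1$, all $\pi_l$ are trivial, and $g=1$.
\end{proof}

\begin{lemma}\label{LemCut}
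For every finite set $E\subset\Gamma_\Omega$ there is a tower $(T^iB)_{i\in I}$, with $I=[-2k,2k-1]$ for some $k\geq1$, such that each $g\in E$ lies in $\widehat\pi_BH_B$ for some $\pi\in\Alt(I)$.
\end{lemma}

\begin{proof}
Since $x_U^{-1}=x_U^2$, there is $k\geq1$ such that each $g\in E$ is a product of at most $k$ elements $x_U$. Choose the tower adapted to all the sets $U$ that occur. For $0\le m\le k$ put
$$J_m=[-2m,2m-3],\qquad K_m=\langle x_{T^iB}:i\in J_m\rangle.$$
Then $1=K_0\le K_1\le\dots\le K_k=\{\widehat\pi_B:\pi\in\Alt(I)\}$. It is enough to show that $x_UK_{m-1}H_B\subset K_mH_B$ for each of our sets $U$ and each $1\le m\le k$.

Let $U'$ be the union of the levels $T^iB\subset U$ with $i\in J_m$, and let $U''=U\setminus U'$. Then $x_{U'}\in K_m$, and $U''$ is disjoint from all levels with index in $J_m$. As $J_m$ contains $-1$ and $-2$, we have $x_{U''}\in H_B$. As $J_m$ contains $[i-2,i+2]$ for each $i\in J_{m-1}$, the element $x_{U''}$ commutes with $K_{m-1}$. Therefore
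\[
x_UK_{m-1}H_B=x_{U'}K_{m-1}\,x_{U''}H_B\subset K_mH_B.\qedhere
\]
\end{proof}

\begin{proposition}\label{PropUpper}
The kernel of $\psi$ has at most two elements.
\end{proposition}

\begin{proof}
Apply Lemma \ref{LemCut} to any three elements of the kernel. Write one of them as $g=\widehat\pi_Ba$ with $a\in H_B$. Then $\pi_B=\psi(a)^{-1}$ preserves the $B$-columns. For $\omega\in B$ and $i\in I$, the point $T^i\omega$ lies in the column of $\omega$ exactly when $i\geq0$. So $\pi$ preserves $I_-=[-2k,-1]$ and $I_+=[0,2k-1]$. Being even, it has the same sign on both halves.

Two of the three elements, say $g=\widehat\pi_Ba$ and $g'=\widehat\rho_Ba'$, give the same sign. Then $\pi^{-1}\rho\in\Alt(I_-)\times\Alt(I_+)$. This group is generated by the $c_i\in\Alt(I)$ with $i\neq-1,-2$, whose lifts $x_{T^iB}$ lie in $H_B$. Hence $g^{-1}g'=a^{-1}\,\widehat\pi_B^{\,-1}\widehat\rho_B\,a'\in H_B$, and $g=g'$ by Lemma \ref{LemInj}.
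\end{proof}

\begin{proposition}\label{PropZ}
For every non-empty sparse set $B$, the element $z$ defined in (\ref{EqZ}) satisfies $\psi(z)=1$ and $z\neq1$.
\end{proposition}

\begin{proof}
Fix $\omega\in B$ and identify its orbit with $\Z$ by $j\mapsto T^j\omega$. On this orbit, $\sigma_U$ is the product of the disjoint cycles $c_j$ with $T^j\omega\in U$. Keep only the cycles with $j\geq0$:
$$\sigma_U^+=\prod_{j\geq0,\ T^j\omega\in U}c_j\ \in\ \Sym(\Z).$$
Let $N$ be the normal subgroup of $\Sym(\Z)$ formed by the finitely supported even permutations. We claim that $x_U\mapsto\sigma_U^+N$ defines a homomorphism
$$\theta:\Gamma_\Omega\to\Sym(\Z)/N.$$

The permutations $\sigma_U^+$ satisfy (\ref{R4}) and (\ref{R5}) exactly, since the supports involved are disjoint. To check (\ref{R1})--(\ref{R3}) for $U=(w,i)$, consider the disjoint intervals $[j,j+4]$, where $j\in\Z$ and $T^j\omega\in U$. For $e=0,1,2$, the permutation $\sigma^+_{T^eU}$ acts on $[j,j+4]$ as $c_{j+e}$ if $j+e\geq0$, and trivially otherwise. It fixes all integers outside these intervals. So each of the three relators acts trivially on the intervals with $j\geq0$ or $j\le-3$. At most one interval remains, and on it the relator is a product of $3$-cycles. Thus the relator lies in $N$, which proves the claim.

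We compute $\psi(z)$ and $\theta(z)$ together. Let $\dots<t_{-1}<t_0=0<t_1<\cdots$ be the times at which $\omega$ visits $B$. The gaps between them are at most $h$. Let $M$ be either $\Z$ or $\{0,1,2,\dots\}$, and put
\begin{align*}
D_j&=\{t_m+j:\ m\in M,\ t_{m+1}-t_m>j\},\\
E_j&=\{t_{m+1}:\ m\in M,\ t_{m+1}-t_m=j+1\}.
\end{align*}
The permutation $P_j=\prod_{i\in D_j}c_i$ is the restriction of $\sigma_{F_j}$ to the orbit in the first case, and is $\sigma_{F_j}^+$ in the second. For a set $D$ without consecutive integers, write $s(D)=\prod_{i\in D}s_i$. Since $D_j+1=E_j\sqcup D_{j+1}$, we have
$$P_j=s(D_j)\,s(D_j+1)=s(D_j)\,s(E_j)\,s(D_{j+1}).$$
As $s(D_j)^2=1$ and $D_h=\emptyset$, the product telescopes:
\begin{align*}
P_0P_1\cdots P_{h-1}&=s(D_0)\,s(E_0)\cdots s(E_{h-1})\\
&=s(\{t_m:m\in M\})\;s(\{t_{m+1}:m\in M\}).
\end{align*}
For $M=\Z$ this is the identity. So $\psi(z)$ fixes a dense orbit pointwise, and $\psi(z)=1$. For $M=\{0,1,2,\dots\}$ it is the transposition $s_0\notin N$. So $\theta(z)\neq1$.
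\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Admissible integers exist by Section \ref{SecPrelim}.

(1) The homomorphism $\psi$ is onto by Proposition \ref{PropOnto}, and $\ker\psi=\{1,z\}$ has order two by Propositions \ref{PropUpper} and \ref{PropZ}. A normal subgroup of order two is central. The finite generating set is given by Proposition \ref{PropFG}.

The groups are not isomorphic because $G_T'$ has trivial centre. Indeed, let $g\omega=T^d\omega$ with $d\neq0$. Take a small neighbourhood $U$ of $\omega$ if $d<0$, and of $T^{-2}\omega$ if $d>0$. Then $\sigma_U$ moves $\omega$ and fixes $g\omega$, so it does not commute with $g$.

(2) We regard relations as equations between words in symbols indexed by $A^*\times\Z$. Suppose that $L(\Omega)$ is recursive. A Boolean combination of cylinders depends only on the coordinates in some computable interval $[-M,M]$. We can therefore decide whether it is empty by inspecting $L_{2M+1}(\Omega)$. This lets us test sparseness, $3$-disjointness, and whether given cylinders partition a given set. So the set of relations is recursive. Searching with these tests gives an admissible $n$ and, for $B=(u,0)$ with $u\in L_n(\Omega)$, the number $h$ and cylinder partitions of the $F_j$.

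Conversely, a word $w$ with $|w|\geq n$ lies in $L(\Omega)$ exactly when $x_{(w,0)}^3=1$ is one of the relations, and there are only finitely many shorter words. Adding the single relation $z=1$ does not affect recursiveness.

(3) We use the generators $\sigma_{(w,1)}$, $w\in L_n(\Omega)$. Each of them, and each inverse, moves a point by at most two steps, according to its coordinates in $[-n,n]$. Hence, for a word $g$ of length $k$, the value $f_g(\omega)$ can be computed from the coordinates of $\omega$ in $[-M,M]$, where $M=n+2k$. We have $g=1$ exactly when $f_g=0$. If $L(\Omega)$ is recursive, we decide this by running through $L_{2M+1}(\Omega)$.

Conversely, let $u\in A^{n+2m}$. By Proposition \ref{PropFG}, $\psi(X_u)=\sigma_{(u,m+1)}$, and this element is non-trivial exactly when $u\in L(\Omega)$. So a solution of the word problem lets us list $L_{n+2m}(\Omega)$ for every $m$. A word of length at most $n+2m$ lies in $L(\Omega)$ exactly when it is a prefix of a word on this list.
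\end{proof}

\begin{remark}\label{RemarkGap}
In \cite{GM}, two locally finite subgroups of $G_T'$ are lifted to $\Gamma_\Omega$, and immediately after Lemma 4.4 the two lifts are asserted to agree on the intersection. In fact they can differ by $z$.

For example, suppose that clopen sets $B,TB,\dots,T^{h-1}B$ partition $\Omega$ for some $h\geq5$, as happens for Toeplitz subshifts. Then $T^hB=B$ and $z=x_Bx_{TB}\cdots x_{T^{h-1}B}$. The involution $\tau_B\tau_{T^3B}$ has the two lifts
$$x_Bx_{TB}x_{T^2B}\in H_B\qquad\text{and}\qquad x_{T^3B}\cdots x_{T^{h-1}B}\in H_{T^3B},$$
which go around the cycle of levels along complementary arcs. Both are involutions by Lemma \ref{LemInj}. Their product is $z\neq1$, so they are different.
\end{remark}

\end{document}
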